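\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Fat bigons and coarse embeddings]{A short proof that fat bigons obstruct coarse embeddings into hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hyperbolic group, coarse embeddings, fat bigons, Gromov product}

\begin{abstract}
Hume and Sisto proved that a group, or a graph of bounded degree, with exponentially many fat bigons has no coarse embedding into a hyperbolic graph of bounded degree. We give a short, self-contained proof. We keep their counting argument, and replace all of the hyperbolic geometry by the pigeonhole principle and the inequality for Gromov products which defines hyperbolicity.
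\end{abstract}

\maketitle

\section{Introduction}

A finitely generated subgroup of a hyperbolic group \cite{Gr87} may be badly distorted, but its inclusion is always a coarse embedding of Cayley graphs. One can therefore show that a group is not such a subgroup by ruling out coarse embeddings. Growth and asymptotic dimension, the classical tools for this, say nothing about a group such as $F_2\times\mathbb Z$. The separation profile \cite{BST12} is a finer invariant, and Tessera \cite{Te20} used it to show that a finitely generated amenable group which coarsely embeds into a hyperbolic group is virtually nilpotent.

Hume and Sisto found an obstruction of a different kind. Roughly, a fat bigon is a pair of paths with common endpoints, of length linear in the distance between those endpoints, which keep apart except near their ends; see \S\ref{sec:fatbigons}. The purpose of this note is to give a simpler proof of their main result.

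\begin{thm}[{\cite[Theorem 1.1]{HS17}}]\label{thm:main}
A finitely generated group with exponentially many fat bigons has no coarse embedding into a hyperbolic graph of bounded degree.
\end{thm}

The theorem applies to all groups with exponential growth and linear divergence \cite[Proposition 1.2]{HS17}. These include $F_2\times\mathbb Z$ and the finitely generated solvable groups of exponential growth. As in \cite{HS17}, the group may be replaced by any graph of bounded degree.

The only earlier proof of the full statement that we know of is the original one, which has two parts. The first transfers exponentially many fat bigons to the target of a coarse embedding \cite[Lemma 2.5]{HS17}. The second shows that hyperbolic graphs have no fat bigons \cite[Lemma 2.6]{HS17}. It does so by studying closest-point projections to a geodesic, placing disjoint balls along that geodesic, extracting disjoint subpaths which go around the balls, and applying to each of them the exponential lower bound for detours \cite[Proposition III.H.1.6]{BH99}.

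The proof below needs only one bigon, and uses no geodesics, projections or exponential bound on detours. We join the two sides of the bigon by the rungs of a ladder, placed at equally spaced levels of a Gromov product. Hyperbolicity says at once that, in the target, each rung is at most as long as the two rail segments following it, up to an additive constant. The rails have linear length and there are linearly many rungs, so some rung is short.

Several ingredients come from earlier work. Lemma \ref{lem:count} is the counting argument from \cite[Lemma 2.5]{HS17}, which also appears in recent work of Hagen and Sisto \cite{HaS26}. Cutting a path into pieces according to its progress between its endpoints is an idea used in Claim 2 of \cite[Lemma 2.6]{HS17}, and using a Gromov product to measure that progress is standard. The conclusion of Lemma \ref{lem:ladder} is a two-path relative of the middle recurrence of Morse geodesics \cite{DMS10,ADT17}. Our contribution is the ladder argument which proves that lemma. No result from these papers is used in the proofs.

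Both of our lemmas hold for regular maps, that is, Lipschitz maps with fibres of bounded cardinality. The last step of the proof needs more than this, so it does not answer the following.

\begin{quest}
Can a group with exponential growth and linear divergence admit a regular map to a hyperbolic graph of bounded degree?
\end{quest}

\section{Fat bigons}\label{sec:fatbigons}

Graphs are connected, have bounded degree, and carry the metric in which edges have length $1$. We write $VX$ for the vertex set of $X$, $B_r(x)$ and $N_r(A)$ for closed balls and neighbourhoods, and $l(\alpha)$ for the length of a path. The image of any path between two vertices contains an edge path between them which is no longer, so we consider only edge paths. The next two definitions are those of \cite{HS17}.

\begin{defn}
Fix a base vertex $x_0$ of a graph $X$. An \emph{$(L,s,C)$--bigon} at a vertex $x$ is a pair of paths $\alpha_1,\alpha_2$ from $x_0$ to $x$ such that
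\begin{enumerate}
 \item each has length at most $L\,d_X(x_0,x)$, and
 \item the parts of $\alpha_1$ and $\alpha_2$ outside $N_C(\set{x_0,x})$ are at distance greater than $s$ from each other.
\end{enumerate}
The vertices at which there is such a bigon form the set $\mathcal B(L,s,C)$.
\end{defn}

\begin{defn}\label{def:many}
The graph $X$ has \emph{exponentially many fat bigons} if there are $s_0,c,L>1$ with the following property: for each $s\geq s_0$ there is $C$ such that $|\mathcal B(L,s,C)\cap B_n(x_0)|\geq c^n$ for infinitely many $n\in\N$.
\end{defn}

Theorem \ref{thm:main} is the case of Cayley graphs in the following statement.

\begin{thm}[{\cite[Theorem 2.4]{HS17}}]\label{thm:graphs}
If $X$ has exponentially many fat bigons and $Y$ is a hyperbolic graph of bounded degree, then there is no coarse embedding of $X$ into $Y$.
\end{thm}

Here a \emph{coarse embedding} is a map $f:VX\to VY$ for which there are $K\geq1$ and $\rho:\N\to\N$, with $\rho(t)\to\infty$ as $t\to\infty$, such that
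\begin{equation}\label{eq:coarse}
 \rho(d_X(u,v))\leq d_Y(f(u),f(v))\leq K\,d_X(u,v)\qquad\text{for all }u,v\in VX.
\end{equation}
We use Gromov's definition of hyperbolicity: a metric space is \emph{$\delta$--hyperbolic} if the products $(u|v)_p=\frac12\big(d(p,u)+d(p,v)-d(u,v)\big)$ satisfy
\begin{equation}\label{eq:hyp}
 (u|w)_p\geq\min\set{(u|v)_p,(v|w)_p}-\delta\qquad\text{for all }p,u,v,w.
\end{equation}
For graphs this is equivalent to the definition by slim triangles, up to changing $\delta$ \cite[Proposition III.H.1.22]{BH99}. The implication we need is recalled in Remark \ref{rmk:slim}.

We need two lemmas. The first will find a bigon whose endpoints are mapped linearly far apart.

\begin{lemma}\label{lem:count}
Let $f:VX\to VY$ satisfy \eqref{eq:coarse}, and let $c>1$. There is $\epsilon>0$ such that, for all large $n$, every set of at least $c^n$ vertices of $X$ contains a vertex $x$ with $d_Y(f(x_0),f(x))\geq 6K\lceil\epsilon n\rceil$.
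\end{lemma}

\begin{proof}
Since $\rho\to\infty$, the fibres of $f$ have bounded diameter, and hence have cardinality at most some $M$. If $\Delta\geq2$ exceeds all vertex degrees of $Y$, then at most $M\Delta^R$ vertices of $X$ are mapped into $B_R(f(x_0))$. Choose $\epsilon>0$ with $\Delta^{6K\epsilon}<c$. Then $M\Delta^{6K\lceil\epsilon n\rceil}<c^n$ for all large $n$.
\end{proof}

The second lemma shows that the images of the two sides of such a bigon come close to each other.

\begin{lemma}\label{lem:ladder}
Let $K\geq 1$, and let $f$ be a $K$--Lipschitz map from $VX$ to a $K$--hyperbolic metric space $Y$. Let $\alpha_1,\alpha_2$ be paths in $X$ from $x_0$ to $x$, and let $m\geq1$ be an integer with $d_Y(f(x_0),f(x))\geq 6Km$. Then there are vertices $a\in\alpha_1$ and $b\in\alpha_2$, both at distance at least $2m$ from $\set{x_0,x}$, such that
\[
 d_Y(f(a),f(b))\leq K\left(\frac{l(\alpha_1)+l(\alpha_2)}{m}+6\right).
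\]
\end{lemma}

To see the idea, suppose that $Y$ is a tree. The function $h$ below then records where $f(v)$ branches off the segment from $f(x_0)$ to $f(x)$. Two points which branch off at the same place may be far apart, but to make further progress each of them has to return to that place. So the distance between them is paid for by the next stretch of the two paths.

\begin{proof}
For $u,v\in VX$ put
\[
 |uv|=\tfrac1K\,d_Y(f(u),f(v)),\qquad (u|v)=\tfrac12\big(|x_0u|+|x_0v|-|uv|\big),\qquad h(v)=(v|x).
\]
Then $|uv|\leq d_X(u,v)$, and \eqref{eq:hyp} with $p=f(x_0)$ becomes
\begin{equation}\label{eq:one}
 (u|w)\geq\min\set{(u|v),(v|w)}-1.
\end{equation}
By the triangle inequality, $h$ changes by at most $1$ along an edge of $X$. Also $h(x_0)=0$ and $h(x)=|x_0x|\geq6m$. For each integer $k$ with $m\leq k\leq 2m$, let $a_k$ and $b_k$ be the first vertices of $\alpha_1$ and $\alpha_2$, respectively, at which $h\geq 2k$. Thus
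\begin{equation}\label{eq:level}
 h(a_k),\,h(b_k)\in[2k,2k+1).
\end{equation}

\par\medskip
{\bf Claim.} $|a_kb_k|\leq|a_ka_{k+1}|+|b_kb_{k+1}|+6$ for $m\leq k<2m$.

\begin{proof}[Proof of Claim]
By \eqref{eq:one} for the triple $a_k,a_{k+1},x$,
\[
 \min\set{(a_k|a_{k+1}),\,h(a_{k+1})}\leq h(a_k)+1<2k+2.
\]
As $h(a_{k+1})\geq2k+2$, this forces $(a_k|a_{k+1})<2k+2$. The triangle inequality gives $|x_0u|\leq(u|v)+|uv|$ for all $u,v$, so
\[
 |x_0a_k|\leq 2k+2+|a_ka_{k+1}|,\qquad\text{and likewise}\qquad |x_0b_k|\leq 2k+2+|b_kb_{k+1}|.
\]
By \eqref{eq:one} for the triple $a_k,x,b_k$, we have $(a_k|b_k)\geq 2k-1$. Now substitute these three bounds into $|a_kb_k|=|x_0a_k|+|x_0b_k|-2(a_k|b_k)$.
\end{proof}

The $a_k$ occur in order along $\alpha_1$, and the $b_k$ along $\alpha_2$. Summing the Claim therefore gives
\[
 \sum_{k=m}^{2m-1}|a_kb_k|\leq l(\alpha_1)+l(\alpha_2)+6m.
\]
Take $a=a_k$ and $b=b_k$ for the smallest of these $m$ terms. They satisfy the required inequality. By \eqref{eq:level} we have $h(a),h(b)\in[2m,4m]$, so $a$ and $b$ are at distance at least $2m$ from both $x_0$ and $x$.
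\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Suppose that $f:VX\to VY$ satisfies \eqref{eq:coarse}, and enlarge $K$ so that $Y$ is $K$--hyperbolic. Take $s_0,c,L$ from Definition \ref{def:many} and $\epsilon$ from Lemma \ref{lem:count}. Choose $s\geq s_0$ so that
\[
 \rho(t)>K(2L/\epsilon+6)\qquad\text{for all }t>s,
\]
and let $C$ be the constant which Definition \ref{def:many} provides for $s$.

Choose $n$ with $|\mathcal B(L,s,C)\cap B_n(x_0)|\geq c^n$, so large that Lemma \ref{lem:count} applies and $m=\lceil\epsilon n\rceil$ exceeds $C$. Then there is an $(L,s,C)$--bigon $\alpha_1,\alpha_2$ at a vertex $x\in B_n(x_0)$ with $d_Y(f(x_0),f(x))\geq6Km$. Since $l(\alpha_i)\leq Ln\leq Lm/\epsilon$, Lemma \ref{lem:ladder} gives vertices $a\in\alpha_1$ and $b\in\alpha_2$ outside $N_C(\set{x_0,x})$ with
\[
 d_Y(f(a),f(b))\leq K(2L/\epsilon+6).
\]
But $d_X(a,b)>s$ by the definition of a bigon, and this contradicts \eqref{eq:coarse} and the choice of $s$.
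\end{proof}

\begin{rmk}\label{rmk:slim}
Hyperbolicity is defined in \cite{HS17} by asking that each side of a geodesic triangle lie in the $\delta$--neighbourhood of the other two. We recall the standard proof that this implies \eqref{eq:hyp} with constant $3\delta$. First,
\[
 (u|v)_p\leq d(p,[u,v])\leq (u|v)_p+2\delta.
\]
The left inequality follows from the triangle inequality. For the right one, connectedness of $[u,v]$ gives a point $z\in[u,v]$ within $\delta$ of both $[p,u]$ and $[p,v]$; add the inequality $d(p,z)+d(z,u)\leq d(p,u)+2\delta$ to the same inequality for $v$. Now \eqref{eq:hyp} follows from $[u,w]\subseteq N_\delta([u,v]\cup[v,w])$.
\end{rmk}

\section{Graphs with no fat bigons}

This section is not needed for Theorem \ref{thm:main}. In \cite{HS17}, a graph is said to have \emph{no fat bigons} if for each $L$ there is $s$ such that all the sets $\mathcal B(L,s,C)$, $C\geq0$, are bounded. Applied to the identity map, Lemma \ref{lem:ladder} recovers the geometric lemma of that paper.

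\begin{cor}[{\cite[Lemma 2.6]{HS17}}]
A hyperbolic graph has no fat bigons.
\end{cor}

\begin{proof}
Let $X$ be $K$--hyperbolic with $K\geq1$, and given $L$ put $s=K(24KL+6)$. Consider an $(L,s,C)$--bigon at a vertex $x$ with $D=d_X(x_0,x)\geq6K$, and let $m=\lfloor D/(6K)\rfloor\geq D/(12K)$. Lemma \ref{lem:ladder} gives vertices $a,b$, one on each side and both at distance at least $2m$ from $\set{x_0,x}$, with $d_X(a,b)\leq K(2LD/m+6)\leq s$. One of them must lie in $N_C(\set{x_0,x})$. Hence $2m\leq C$, and so $D\leq6KC$.
\end{proof}

Here $s$ is linear in $L$, whereas the exponential bound used in \cite{HS17} allows $s$ to be logarithmic in $L$. The proof of Theorem \ref{thm:graphs} can do without that refinement because Definition \ref{def:many} lets us choose $s$ after $L$ and $\epsilon$.

\begin{thebibliography}{DMS10}

\bibitem[ADT17]{ADT17}
T.~Aougab, M.~G. Durham and S.~J. Taylor, \emph{Pulling back stability with applications to $\mathrm{Out}(F_n)$ and relatively hyperbolic groups}, J. Lond. Math. Soc. (2) \textbf{96} (2017), 565--583. arXiv:1609.06698.

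\bibitem[BST12]{BST12}
I.~Benjamini, O.~Schramm and \'A.~Tim\'ar, \emph{On the separation profile of infinite graphs}, Groups Geom. Dyn. \textbf{6} (2012), 639--658.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, Berlin, 1999.

\bibitem[DMS10]{DMS10}
C.~Dru\c{t}u, S.~Mozes and M.~Sapir, \emph{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2451--2505.

\bibitem[Gr87]{Gr87}
M.~Gromov, \emph{Hyperbolic groups}, Essays in group theory, Math. Sci. Res. Inst. Publ. 8, Springer, New York, 1987, 75--263.

\bibitem[HaS26]{HaS26}
M.~Hagen and A.~Sisto, \emph{Coarse embeddings of products of trees as quasi-isometry invariants}, arXiv:2607.08356, 2026.

\bibitem[HS17]{HS17}
D.~Hume and A.~Sisto, \emph{Groups with no coarse embeddings into hyperbolic groups}, New York J. Math. \textbf{23} (2017), 1657--1670. arXiv:1702.03789.

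\bibitem[Te20]{Te20}
R.~Tessera, \emph{On coarse embeddings of amenable groups into hyperbolic graphs}, arXiv:2010.07205, 2020.

\end{thebibliography}

\end{document}
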